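# A positive proportion of integers are not of the form k + ω(k)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for all large $x$, between $0.1x$ and $0.9x$ of the integers up to $x$ have the form $k+\omega(k)$. This proves a conjecture of Kucheriaviy. For $k+\tau(k)$ we obtain the bounds $0.06x$ and $0.9x$, improving both bounds of Gabdullin, Iudelevich and Luca. For every $m$, a positive proportion of integers have at least $m$ representations; for $\omega$, the case $m=2$ was conjectured by Erdős, Sárközy and Pomerance. Finally, runs of $m$ consecutive integers not of the form $k+\omega(k)$ occur with frequency $e^{-(1+o(1))m}$.

## 1. Introduction

For $f:\mathbb N\to\mathbb Z_{\ge0}$ put
$$r_f(n)=\#\{k\ge1:k+f(k)=n\},\qquad N_f^+(x)=\#\{n\le x:r_f(n)\ge1\}.$$
Let $\mathcal W$ be the class of additive functions $f:\mathbb N\to\mathbb Z_{\ge 0}$ with $f(p)=1$ for every prime $p$. It contains $\omega$ and $\Omega$. Let $\tau$ be the divisor function.

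**Previous results.**

- Erdős, Pomerance and Sárközy [3] proved $N_\omega^+(x)\gg x$. Gabdullin, Iudelevich and Luca [6] reproved this and showed $x\ll N^+_\tau(x)\le0.94x$. They note that their lower-bound constants are of order $10^{-5}$ or worse.
- Kucheriaviy [8] proved $x-N_f^+(x)\gg x/\log\log x$ for $f\in\mathcal W$, and conjectured $x-N_f^+(x)\gg x$. The case $f=\omega$ is also posed as an open problem in [6].
- Erdős, Sárközy and Pomerance [2] conjectured that $r_\omega(n)\ge2$ for $\gg x$ integers $n\le x$. In [4] they proved that $r_\omega$ is unbounded.

**New results.** We prove both conjectures in stronger forms.

**Theorem 1.** Let $f\in\mathcal W$. For all sufficiently large $x$,
$$0.1\,x\le N_f^+(x)\le0.9\,x\qquad\text{and}\qquad 0.06\,x\le N_\tau^+(x)\le0.9\,x .$$

**Theorem 2.** There is an absolute constant $C$ such that, for $f\in\mathcal W\cup\{\tau\}$ and $m\ge2$, the set $\{n:r_f(n)\ge m\}$ has lower density at least $\exp(-Cm(\log m)^{3/2})$.

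**Theorem 3.** For $f\in\mathcal W$ and $m\ge2$, the lower and upper densities of
$$\{n:r_f(n)=r_f(n-1)=\dots=r_f(n-m+1)=0\}$$
are both $\exp(-m+O(m/\log m))$, with an absolute implied constant.

**Method.** The upper bounds for $\omega$ in [8] and for $\tau$ in [6] find residue classes that receive too few values $k+f(k)$. We replace residue classes by a set defined through a sieve.

Let $Z(n)$ count the integers $k$ which, judging by their prime factors below $x^{1/u}$, are likely to solve $k+f(k)=n$. We show that $Z$ is nearly Poisson. We also show that, given a true solution, the number of *other* likely solutions has nearly the same law. It follows that integers with small $Z(n)$ have fewer than one representation on average.

The argument uses Kubilius's probabilistic model and the size-biasing identity familiar from the Stein–Chen method. Treating one integer exactly by the Bombieri–Vinogradov theorem, and its neighbours by a sieve, is in the spirit of Goldston–Pintz–Yıldırım.

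## 2. Notation and tools

Throughout, $x$ is a large integer and $u>20$ is fixed. Put
$$L=\log\log x,\qquad y=x^{1/u},\qquad w=(\log x)^4,\qquad \sigma=1/\log y.$$
An integer is *smooth* if all its prime factors are less than $y$. Define
$$a(k)=\prod_{p\mid k,\ p<y}p,\qquad D(k)=\#\{p\mid k:p\ge y\}.$$
Thus $\omega(k)=\omega(a(k))+D(k)$, and $D(k)\le u$ for $1\le k\le x$. Let $\mathcal M_j$ be the set of products of $j$ distinct primes $\ge y$.

The symbols $\mathbb E_x,\mathbb P_x$ refer to a uniformly random integer in $[1,x]$. The *distance* between two laws is the supremum of $|\mathbb E\psi(X)-\mathbb E\psi(X')|$ over functions $0\le\psi\le1$.

Mertens' theorem gives $\mathbb E_xD=\log u+o(1)$ and $\mathbb E_x\binom Dl\le(\log u)^l/l!+o(1)$ for fixed $l$. Hence
$$\mathbb E_x(D-\log u)^2\le\log u+o(1).\tag{1}$$
Since $p^\sigma-1\le(e-1)\sigma\log p$ for $p<y$, we also have, for large $x$,
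$$\prod_{p<y}\Big(1+\frac{p^\sigma-1}{p-p^\sigma}\Big)\le e^{e-1+o(1)}\le e^2.\tag{2}$$

**Poisson laws.** Let $\varrho_\mu(t)=e^{-\mu}\mu^t/t!$, with $\varrho_\mu(t)=0$ for $t<0$. Unimodality gives $\sum_t|\varrho_\mu(t)-\varrho_\mu(t-1)|\ll\mu^{-1/2}$. Also $\partial_\mu\varrho_\mu(t)=\varrho_\mu(t-1)-\varrho_\mu(t)$. So for $\mu=L+O(\log L)$,
$$\sum_t\ \max_{|i|\le4L^{1/4}}|\varrho_\mu(t+i)-\varrho_L(t)|=o(1).\tag{3}$$
We use Le Cam's inequality [9]: a sum of independent Bernoulli variables with means $q_i$ is within distance $\sum q_i^2$ of the Poisson law with mean $\sum q_i$.

We need three standard results from analytic number theory.

**(FL) The fundamental lemma** [5, Lemma 6.8 and Theorem 6.9]. Let $\mathcal P$ be a set of primes below $y$. Let $\mathcal B$ and $\mathcal B_p$ $(p\in\mathcal P)$ be events such that
$$\mathbb P\Big(\mathcal B\cap\bigcap_{p\mid d}\mathcal B_p\Big)=Yg(d)+\epsilon_d$$
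for squarefree $d$ composed of primes in $\mathcal P$. Suppose that $g$ is multiplicative, $0\le g(p)<1$, and for some $K>1$,
$$\prod_{p\in\mathcal P,\ z_1\le p<z_2}(1-g(p))^{-1}\le K\Big(\frac{\log z_2}{\log z_1}\Big)^s\qquad(2\le z_1<z_2).$$
Then for $\nu\ge9s+1$, with $Y'=Y\prod_{p\in\mathcal P}(1-g(p))$,
$$\Big|\mathbb P\Big(\mathcal B\setminus\bigcup_p\mathcal B_p\Big)-Y'\Big|\le e^{9s-\nu}K^{10}Y'+\sum_{d\le y^\nu}|\epsilon_d|.$$

**(BV) Bombieri–Vinogradov for $\mathcal M_j$.** For fixed $j\ge1$ and $B>0$, and for $\sqrt x\le X\le x$,
$$\sum_{\substack{q\le X^{0.49}\\ q\text{ smooth}}}E(q)\ll\frac X{(\log x)^B},$$
where
$$E(q)=\max_{(v,q)=1}\Big|\#\{m\in\mathcal M_j:m\le X,\ m\equiv v\ (q)\}-\frac{|\mathcal M_j\cap[1,X]|}{\varphi(q)}\Big|.$$

For $j=1$ this is the classical theorem. For $j\ge2$ use its bilinear form, due to Motohashi (see [1, Theorem 0] or [7, Theorem 17.4]). That form gives the same bound, with any $B$, for $\alpha*\alpha'$. Here $\alpha$ is bounded and supported on $[1,M]$, $\alpha'$ is the indicator of the primes in a subinterval of $[1,M']$, and $M,M'\ge y$, $MM'\ll X$.

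To deduce (BV), note that $j1_{\mathcal M_j}=1_{\mathcal M_{j-1}}*1_{\mathcal M_1}$ except at multiples of some $p^2$ with $p\ge y$. Split both variables into intervals of ratio $1+\delta$, where $\delta=(\log x)^{-B-1}$. For each smooth $q$, those multiples and the boxes crossing the boundary contribute $O((\delta+1/y)X/\varphi(q)+\sqrt X)$, which is acceptable.

**(SS) Sathe–Selberg in a fixed progression.** Fix $Q$, let $m$ be uniform on $[1,X]$, and put $\ell=\log\log X$. The law of $(m\bmod Q,\omega(m))$ is within distance $o(1)$ of the product of the uniform law and $\varrho_\ell$.

Indeed, factor out $(v,Q)$ from $m\equiv v\ (Q)$ and use Dirichlet characters. The Selberg–Delange method [10, Ch. II.5] gives, uniformly for $|z|=1$,
$$\frac1X\sum_{m\le X,\ m\equiv v\,(Q)}z^{\omega(m)}=A_v(z)e^{\ell(z-1)}+O(1/\log X),$$
with $A_v$ analytic and $A_v(1)=1/Q$. Extracting coefficients gives $\mathbb P(m\equiv v,\ \omega(m)=t)=\varrho_\ell(t)/Q+O(1/\ell)$. Summing over $|t-\ell|\le\ell^{2/3}$ proves (SS).

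**Lemma 4.** Fix $Q$ and $j$. Uniformly for $G:\mathbb Z/Q\mathbb Z\times\mathbb Z\to[0,1]$,
$$\mathbb E_x\big[G(k,\omega(k))1_{D(k)=j}\big]=\overline G\;\mathbb P_x(D=j)+o(1),\qquad \overline G=\frac1Q\sum_{v,t}\varrho_L(t)G(v,t).$$

*Proof.* We have $1_{D=j}=\sum_{j\le l\le u}(-1)^{l-j}\binom lj\binom Dl$. So it suffices to prove the statement with $1_{D=j}$ replaced on both sides by $\binom{D(k)}l=\#\{d\in\mathcal M_l:d\mid k\}$.

The sum of $1/d$ over $d\in\mathcal M_l\cap[1,x]$ is $O(1)$. The part with $d>x^{1-1/L}$ is $o(1)$, by Mertens' theorem applied to one prime factor with the others fixed.

For the remaining $d$, write $k=dm$ with $m\le X=x/d$. Then $\log\log X=L+O(\log L)$ and $(d,Q)=1$. Also $\omega(k)=l+\omega(m)$ for all but $lX/y$ values of $m$. By (SS) and (3), the mean of $G$ over these $k$ is $\overline G+o(1)$. Sum over $d$. ∎

## 3. The main proposition

Fix integers $H\ge1$, $s\ge2$ and real numbers $\Lambda,T\ge1$ with
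$$s(T+10)+2\le0.49\,(u-T).\tag{4}$$
Put
$$\eta_0=e^{2\Lambda-s}+\frac{3(2\Lambda)^s}{s!}+\Lambda e^{2-T},\qquad \eta=\eta_0+e^{2-T}.$$
By Mertens' theorem there is $p_0>2s$ such that
$$\prod_{z_1\le p<z_2,\ p>p_0}\Big(1-\frac s{p-1}\Big)^{-1}\le e^{1/10}\Big(\frac{\log z_2}{\log z_1}\Big)^s\qquad(2\le z_1<z_2).\tag{5}$$
Fix $Q$ divisible by all primes up to $p_0$, and write $\langle\cdot\rangle$ for the average over $c\bmod Q$. In §§3–4, estimates may depend on these fixed parameters and are uniform in everything else.

Let $I=\mathbb Z\cap[L/2,2L]$. A *rule* consists of a set $V\subset\mathbb Z/Q\mathbb Z$ and injective maps
$$\Phi_v:I\to\mathbb Z\cap[0,(\log x)^2]\qquad(v\in V).$$
Residue subscripts are read modulo $Q$. The representation function of the rule is
$$R(n)=\#\{k\ge1:\ k\bmod Q\in V,\ \omega(k)\in I,\ k+\Phi_k(\omega(k))=n\}.$$
For $n\equiv c\pmod Q$, the possible shifts $n-k$ lie in
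$$S_c=\{\Phi_v(t):v\in V,\ t\in I,\ v+\Phi_v(t)\equiv c\ (Q)\}.$$
Given $c$, a shift $h\in S_c$ determines $v\equiv c-h$, and then determines $t$, which we call $t_h$. Each $t$ arises from at most $Q$ shifts, so $|S_c|\ll L$. Put
$$\lambda_c=\sum_{h\in S_c}\varrho_L(t_h),\qquad\text{so that}\qquad\langle\lambda_c\rangle=|V|/Q+o(1).$$

Let $J\subset\mathbb Z\cap[0,u]$ have $H$ elements, and put $\beta=\mathbb P_x(D\in J)$. For $n\equiv c\pmod Q$ define
$$Z(n)=\#\{h\in S_c:\ a(n-h)\le y^T,\ \ t_h-\omega(a(n-h))\in J\}.$$
Let $R_1(n)$ count those $k$ in $R(n)$ with $a(k)\le y^T$ and $D(k)\in J$, and let $R_0=R-R_1$. Then
$$R_1\le\min(R,Z).\tag{6}$$

**Proposition 5.** Let $\xi_c$ be Poisson with mean $H\lambda_c$. For each $c\bmod Q$ let $\psi_c:\mathbb Z_{\ge0}\to[0,1]$, with $\psi_c=0$ whenever $H\lambda_c>\Lambda$. Put $\Psi(n)=\psi_n(Z(n))$. Each of the following holds with error at most $\eta+o(1)$:
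$$\mathbb E_x\Psi\approx\langle\mathbb E\psi_c(\xi_c)\rangle,\tag{7}$$
$$\mathbb E_x[R_1\Psi]\approx\beta\,\langle\lambda_c\,\mathbb E\psi_c(\xi_c+1)\rangle,\tag{8}$$
$$\mathbb E_x[R_0\Psi]\approx(1-\beta)\,\langle\lambda_c\,\mathbb E\psi_c(\xi_c)\rangle.\tag{9}$$

## 4. Proof of Proposition 5

A *cell* is a nonempty set
$$\mathcal C=\{k=bm\le x:\ m\in\mathcal M_j,\ k\equiv v\ (Q)\},$$
specified by a smooth number $b$, an integer $0\le j\le u$ and a class $v$. Distinct cells are disjoint. A cell is *regular* if

- $b\le y^T$;
- $b$ has at most $L^{1/4}$ distinct prime factors up to $w$;
- $|\mathcal C|\ge x/(b\log^2x)$.

These conditions force $j\ge1$.

**Lemma 6.** All but at most $(e^{2-T}+o(1))x$ integers $k\le x$ lie in regular cells.

*Proof.* Only $O(x/y)$ integers lie in no cell. Let $b(k)$ be the largest smooth divisor of $k$. Then $b(k)^\sigma=\sum_{d\mid k}\gamma(d)$, where $\gamma\ge0$ is multiplicative, is supported on smooth numbers, and has $\gamma(p^i)=p^{i\sigma}-p^{(i-1)\sigma}$ for $p<y$. By (2), $\mathbb E_xb(k)^\sigma\le\sum_d\gamma(d)/d\le e^2$. So the first condition fails with probability at most $e^{2-T}$.

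The mean number of prime factors up to $w$ is $O(\log L)$, so the second condition fails with probability $o(1)$. The cells failing the third contain $O(x/\log x)$ integers in total, since $\sum_{b\le x}1/b\ll\log x$. ∎

**Lemma 7.** Suppose $H\lambda_c\le\Lambda$. Consider either of two cases.

- (I) $\mathcal N=\{1\le n\le x:n\equiv c\ (Q)\}$, $S=S_c$ and $b=1$.
- (II) $\mathcal N=h_0+\mathcal C$ and $S=S_c\setminus\{h_0\}$, where $h_0\in S_c$ and $\mathcal C$ is a regular cell with parameters $b$, $j$ and $v\equiv c-h_0$.

Define $Z_S(n)$ like $Z(n)$, using only the shifts $h\in S$. For $n$ uniform in $\mathcal N$, the law of $Z_S(n)$ is within distance $\eta_0+o(1)$ of that of $\xi_c$.

*Proof.* Call a prime $p<y$ *fixed* if $p\mid Qb$, and *free* otherwise. The residue of $n$ modulo a fixed prime is constant on $\mathcal N$.

We define a random model $\mathbf n$ by choosing independent residues modulo the primes $p<y$. At a fixed prime, take the constant residue. At a free prime, take a uniform residue in case (I), and a uniform residue other than $h_0$ in case (II). This defines $\mathbf a_h=a(\mathbf n-h)$ and $\mathbf Z=Z_S(\mathbf n)$.

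**Step 1: the model is nearly Poisson.** We claim that
$$\operatorname{dist}(\mathbf Z,\xi_c)\le\Lambda e^{2-T}+o(1),\qquad \mathbb E\binom{\mathbf Z}l\le\frac{\Lambda^l}{l!}+o(1)\quad(l\le s).\tag{10}$$
Since $\mathbf Z\ll L$, changes of probability $o(L^{-s})$ do not affect these claims. Write $\mathbf a_h=\mathbf a_h'\mathbf a_h''$, where $\mathbf a_h'$ collects the primes up to $w$.

For $p>w$ the elements of $S_c$ are distinct modulo $p$. If such a $p$ is free, the vector $(1_{p\mid\mathbf a_h})_{h\in S}$ has at most one nonzero entry, and each entry has mean $1/p+O(1/p^2)$. It is therefore within distance $O(L^2/p^2)$ of a vector of independent Bernoulli variables of mean $1/p$. There are at most $\log x$ fixed primes $p>w$, and for each of them this distance is $O(L/w)$.

The total is $O(1/\log x)$. So we may assume that the $\mathbf a_h''$ are independent of each other and of all the $\mathbf a_h'$, and that each contains every prime $p\in(w,y)$ independently with probability $1/p$.

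Fixed primes contribute at most $\omega(Q)+L^{1/4}$ to $\omega(\mathbf a'_h)$. Free primes contribute $i=\lceil L^{1/4}\rceil$ or more with probability at most
$$\frac1{i!}\Big(\sum_{p\le w}\frac1{p-1}\Big)^i\le e^{-L^{1/4}}.$$
So we may condition on all the $\mathbf a'_h$ and assume $\omega(\mathbf a_h')\le3L^{1/4}$ for every $h$. Then $\mathbf Z$ is a sum of independent Bernoulli variables, with means $q_h$, say.

Let $q_h^*\ge q_h$ be the probability of the event $\mathcal E_h=\{t_h-\omega(\mathbf a_h)\in J\}$. By Le Cam's inequality, $\omega(\mathbf a_h'')$ is within distance $O(1/w)$ of a Poisson variable of mean $L+O(\log L)$. Each $t$ occurs as $t_h$ at most $Q$ times, so (3) gives
$$\max_hq_h^*=o(1),\qquad\sum_{h\in S}q_h^*=H\lambda_c+o(1).\tag{11}$$

Since $(\mathbf a_h')^\sigma=1+o(1)$, Rankin's trick gives
$$q_h^*-q_h\le(1+o(1))\,e^{-T}\,\mathbb E\big[(\mathbf a_h'')^\sigma1_{\mathcal E_h}\big].$$
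Weight the law of $\mathbf a''_h$ by $(\mathbf a_h'')^\sigma$. The normalising factor is at most $e^2$, by (2). Under the weighted law the primes are still independent, now with probabilities $p^\sigma/(p-1+p^\sigma)\le e/p$. These again sum to $L+O(\log L)$, so (11) holds for the weighted law too. Hence
$$\sum_{h\in S}(q_h^*-q_h)\le e^{2-T}H\lambda_c+o(1).$$

The distance between two Poisson laws is at most the difference of their means. So Le Cam's inequality gives the first claim in (10). The second follows from $\mathbb E\binom{\mathbf Z}l\le(\sum q_h)^l/l!$.

**Step 2: level of distribution.** Let $q$ run over the squarefree products of free primes with $q\le y^{s(T+10)+1}$. Put
$$\Delta(q)=\max_{v'}\big|\mathbb P_{\mathcal N}(n\equiv v'\ (q))-\mathbb P(\mathbf n\equiv v'\ (q))\big|.$$
In case (I), $\Delta(q)\ll1/x$ and $q\le x^{0.49}$.

In case (II), put $X=x/b\ge y^{u-T}\ge\sqrt x$. By (4), $Qq\le X^{0.49}$. If $(v'-h_0,q)>1$, both probabilities vanish. Otherwise the conditions on $n=h_0+bm$ place $m$ in one reduced class modulo $q$, and in a set of reduced classes modulo $Q$ that depends only on $\mathcal C$. Therefore
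$$|\mathcal C|\,\Delta(q)\ll E(Qq)+E(Q)/\varphi(q).$$
Recall that $|\mathcal C|\ge X/\log^2x$.

So in both cases $\sum_q\Delta(q)\ll_B(\log x)^{-B}$ for every $B$, using (BV) in case (II). Trivially $\Delta(q)\ll(\log x)^2/\varphi(q)$. The Cauchy–Schwarz inequality now gives
$$\sum_q(2^s+s)^{\omega(q)}\Delta(q)\ll1/\log x.\tag{12}$$

**Step 3: comparison of moments.** Fix distinct $h_1,\dots,h_l\in S$ with $l\le s$. The event that $Z_S$ counts all of them is a disjoint union of events
$$\{a(n-h_i)=a_i\text{ for all }i\le l\},\qquad a_i\le y^T.$$
For such an event, let $A\le y^{sT}$ be the product of the free primes dividing $a_1\cdots a_l$. Discard the tuples $(a_i)$ whose conditions cannot hold at some fixed prime or at some prime dividing $A$. These have probability zero both in $\mathcal N$ and in the model. At most $2^{s\omega(A)}$ tuples remain for each $A$.

Each remaining event says that $n$ lies in one class modulo $A$, and avoids $h_1,\dots,h_l$ modulo every free prime $p\nmid A$. Apply (FL), with $Y$ the model probability of that class and
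$$g(p)=\mathbb P(\mathbf n\equiv h_i\ (p)\text{ for some }i)\le s/(p-1).$$
By (5) we may take $K=e^{1/10}$, and we take $\nu=10s+1$. Then $Y'$ is exactly the model probability of the event, the relative error is $e^{-s}$, and $|\epsilon_d|\le s^{\omega(d)}\Delta(Ad)$.

Sum over the tuples using (12), and then over the $O(L^l)$ sets of shifts. We obtain
$$\Big|\mathbb E_{\mathcal N}\binom{Z_S}l-\mathbb E\binom{\mathbf Z}l\Big|\le e^{-s}\,\mathbb E\binom{\mathbf Z}l+o(1)\qquad(l\le s).\tag{13}$$

**Step 4: conclusion.** Let $\psi:\mathbb Z_{\ge0}\to[0,1]$, and let $\nabla$ be the forward difference, so that $|\nabla^l\psi|\le2^l$. Newton's formula reads
$$\psi(z)=\sum_{l<s}\nabla^l\psi(0)\binom zl+\sum_{0\le i\le z-s}\binom{z-1-i}{s-1}\nabla^s\psi(i).$$
The last sum is at most $2^s\binom zs$ in absolute value. By (10) and (13),
$$|\mathbb E_{\mathcal N}\psi(Z_S)-\mathbb E\psi(\mathbf Z)|\le e^{2\Lambda-s}+3(2\Lambda)^s/s!+o(1).$$
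Together with the first part of (10), this proves the lemma. ∎

*Proof of Proposition 5.* Averaging case (I) of Lemma 7 over $c$ gives (7).

Let $\mathcal K$ be the set of $k\le x$ with $k\bmod Q\in V$ and $\omega(k)\in I$. For $k\in\mathcal K$ put $n(k)=k+\Phi_k(\omega(k))$. Up to an error $O(\log^2x)$, the sum $\sum_{n\le x}R_1(n)\Psi(n)$ equals
$$\sum_{k\in\mathcal K}1_{D(k)\in J,\ a(k)\le y^T}\,\Psi(n(k)).$$
We compare this with
$$\sum_{k\in\mathcal K}1_{D(k)\in J}\,\mathbb E\psi_{n(k)}(\xi_{n(k)}+1).\tag{14}$$

Every cell is contained in $\mathcal K$ or disjoint from it. On a regular cell in $\mathcal K$, the shift $h_0=n(k)-k$ and the class $c=n(k)\bmod Q$ are constant, and
$$Z(n(k))=Z_{S_c\setminus\{h_0\}}(n(k))+1_{j\in J}.$$
By case (II) of Lemma 7, the two sums over this cell differ by at most $(\eta_0+o(1))|\mathcal C|$. Every $k$ outside the regular cells contributes at most $1$ to the difference. By Lemma 6, the total difference is at most $(\eta+o(1))x$.

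The class of $n(k)$ depends only on $(k\bmod Q,\omega(k))$. So Lemma 4 shows that (14) equals
$$\frac{\beta x}Q\sum_c\sum_{h\in S_c}\varrho_L(t_h)\,\mathbb E\psi_c(\xi_c+1)+o(x).$$
This proves (8). The same argument, with summand $1_{D(k)\notin J}\,\mathbb E\psi_{n(k)}(\xi_{n(k)})$ in (14), proves (9). ∎

## 5. Proofs of the theorems

### 5.1. The rules attached to $f$

Let the parameters in (4) and $\varepsilon>0$ be given. Take $Q=\prod_{p\le P}p^P$ with a large integer $P\ge p_0$. Call $k\le x$ *ordinary* if $k/(k,Q)$ is squarefree and coprime to $Q$, and $2L/3\le\omega(k)\le3L/2$. If $P$, and then $x$, are large enough, all but $\varepsilon x$ integers $k\le x$ are ordinary.

The *full rule* has $V=\mathbb Z/Q\mathbb Z$ and
$$\Phi_v(t)=\begin{cases}t+\delta_v,\ \text{ where }\delta_v=f((v,Q))-\omega((v,Q)),& f\in\mathcal W,\\ \tau((v,Q))\,2^{\,t-\omega((v,Q))},& f=\tau.\end{cases}$$
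This is a rule for large $x$, because $2^{2L}=o(\log^2x)$. For ordinary $k$ we have $f(k)=\Phi_k(\omega(k))$. Hence $r_f(n)=R(n)$ for all but $2\varepsilon x$ integers $n\le x$.

For lower bounds we use a *reduced rule*. It satisfies $r_f(n)\ge R(n)$ outside the same exceptional set, and
$$\lambda_c\le1+o(1),\qquad\langle\lambda_c\rangle\ge\kappa-o(1),\tag{15}$$
where $\kappa=1$ for $f\in\mathcal W$ and $\kappa=6/\pi^2$ for $f=\tau$.

For $f\in\mathcal W$ the reduced rule is the full rule. By (3), $\varrho_L$ is asymptotically equidistributed modulo $Q$, so
$$\lambda_c=\sum_{v\bmod Q}\ \sum_{t\in I,\ t\equiv c-v-\delta_v\,(Q)}\varrho_L(t)=1+o(1).\tag{16}$$

For $f=\tau$, restrict $V$ to the classes with $(v,Q)$ squarefree. Then $|V|/Q\ge6/\pi^2$ and $\Phi_v(t)=2^t$. Each $t$ now occurs at most once for each $c$, so $\lambda_c\le1$.

### 5.2. Proof of Theorem 1

Take
$$u=e^8,\quad H=7,\quad\Lambda=9,\quad s=60,\quad T=14,\quad\varepsilon=10^{-4}.$$
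Condition (4) holds, since $1442<1453<0.49(e^8-14)$. Also
$$\eta\le e^{-42}+3(0.3e)^{60}+10e^{-12}<14e^{-12}<10^{-4}.$$

Let $J$ consist of the seven most likely values of $D$ under $\mathbb P_x$. The weights $\theta_j=\max(0,1-\frac2{55}(j-8)^2)$ lie in $[0,1]$ and sum to $11-\frac2{55}\cdot110=7$. So by (1),
$$\beta\ge\sum_j\theta_j\,\mathbb P_x(D=j)\ge1-\tfrac2{55}\,\mathbb E_x(D-8)^2\ge\tfrac{39}{55}-o(1)>\beta_0:=0.709.$$

**Upper bounds.** Use the full rule. Take $\psi_c(z)=1_{z\le6}$ if $\lambda_c\le9/7$, and $\psi_c=0$ otherwise. Since $0\le\Psi\le1$,
$$1_{R=0}\ge\Psi\cdot(1-R_0-R_1).$$
Put $F(\lambda)=\sum_{z\le6}\varrho_{7\lambda}(z)$, and note that $\lambda\varrho_{7\lambda}(6)=\varrho_{7\lambda}(7)$. Proposition 5 gives
$$\mathbb P_x(R=0)\ge\big\langle1_{\lambda_c\le9/7}\,U(\lambda_c)\big\rangle-3\eta-o(1),$$
where
$$U(\lambda)=(1-\lambda)F(\lambda)+\beta_0\,\varrho_{7\lambda}(7).$$

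We bound $U$ below by a linear function. Since $F$ is decreasing, $(1-\lambda)F(\lambda)\ge(1-\lambda)F(1)$. The function $(1-\lambda)F(\lambda)+\varrho_{7\lambda}(7)$ has derivative $-F(\lambda)$, so it is convex and lies above its tangent at $\lambda=1$. Combining these two inequalities with weights $1-\beta_0$ and $\beta_0$ gives
$$U(\lambda)\ge U_0(\lambda):=\beta_0\,\varrho_7(7)+(1-\lambda)F(1).$$

Here $\varrho_7(7)=0.1490\ldots$ and $F(1)=0.4497\ldots$, so $U_0(\lambda)<0$ for $\lambda>9/7$. Thus $1_{\lambda\le9/7}U(\lambda)\ge U_0(\lambda)$ for all $\lambda\ge0$. Since $\langle\lambda_c\rangle=1+o(1)$,
$$\mathbb P_x(r_f=0)\ge0.709\cdot0.149-3\eta-2\varepsilon-o(1)>0.105.$$
This proves both upper bounds.

**Lower bounds.** Use the reduced rule. Take $\psi_c(z)=1/z$ for $z\ge1$, and $\psi_c(0)=0$. By (6), $1_{R\ge1}\ge R_1\Psi$. By concavity and (15),
$$\lambda_c\,\mathbb E\frac1{\xi_c+1}=\frac{1-e^{-7\lambda_c}}7\ge\frac{1-e^{-7}}7\,\lambda_c-o(1).$$
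So (8) gives
$$\mathbb P_x(r_f\ge1)\ge0.709\cdot\frac{0.999}7\,\kappa-\eta-2\varepsilon-o(1)>0.1011\,\kappa-0.0003.$$
This exceeds $0.1$ when $\kappa=1$, and exceeds $0.06$ when $\kappa=6/\pi^2$. ∎

### 5.3. Proof of Theorem 2

By monotonicity we may assume that $m$ exceeds a large absolute constant. Use the reduced rule with
$$z=\lceil40m\sqrt{\log m}\,\rceil,\quad H=1,\quad\Lambda=2,\quad s=T=z^2,\quad u=z^5,\quad\varepsilon=e^{-z^2}.$$
Then (4) holds and $\eta\le100e^{-z^2}$.

Let $J$ consist of the most likely value of $D$. By (1), $|D-\log u|\le2\sqrt{\log u}$ with probability at least $3/4-o(1)$. This range contains at most $5\sqrt{\log u}$ integers, so $\beta\ge1/(7\sqrt{\log u})$. Since $\log u\le7.5\log m$, we get $\beta z\ge2m$.

Take $\psi_c=1_{\{z\}}$. By (6), $z1_{R\ge m}\ge(R_1-m)\Psi$. Since $\lambda\varrho_\lambda(z-1)=z\varrho_\lambda(z)$, formulas (7) and (8) give
$$z\,\mathbb P_x(R\ge m)\ge(\beta z-m)\langle\varrho_{\lambda_c}(z)\rangle-(m+1)\eta-o(1).$$
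By (15) and Jensen's inequality, $\langle\varrho_{\lambda_c}(z)\rangle\ge e^{-2}2^{-z}/z!$. Both $\eta$ and $\varepsilon$ are negligible in comparison. Hence $\mathbb P_x(r_f\ge m)\ge z^{-2z}$ for all large $x$, and the theorem follows. ∎

### 5.4. Proof of Theorem 3

Again we may assume that $m$ exceeds a large absolute constant. Use the full rule with
$$d=\lceil3m/\log m\rceil,\quad\Lambda=3m,\quad s=T=m^2,\quad u=m^5,\quad\varepsilon=e^{-3m}.$$
Then (4) holds and $\eta\le e^{-3m}$. Let $Z^+$ and $Z^-$ be the counts $Z$ for
$$J^+=\{0,\dots,m+d-1\},\qquad J^-=\{d,\dots,m-1\}.$$
By (7) and (16),
$$\big|\mathbb P_x(Z^\pm=0)-e^{-(m\pm d)}\big|\le e^{-3m}+o(1).\tag{17}$$

Call $k\le x$ *good* if it is ordinary, $a(k)\le y^T$ and $D(k)\le d$. We have
$$\mathbb P_x(D>d)\le\mathbb E_x\binom Dd\le\Big(\frac{6e\log m}d\Big)^d\le e^{-5m/2}.$$
Together with Lemma 6, this shows that at most $e^{-2m}x$ integers $k\le x$ are not good.

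Put $k^*=k+\delta_k+\omega(a(k))$. For good $k$,
$$k+f(k)=k^*+D(k),\qquad0\le D(k)\le d.\tag{18}$$
Discard $n$ if $n\le\log^2x$, or if $[n-2m,n]$ contains $k^*$ or $k+f(k)$ for some $k\le x$ that is not good. This discards at most $5me^{-2m}x$ integers.

By definition, $Z^\pm(n)$ counts the $k$ with $n-k^*\in J^\pm$, $a(k)\le y^T$ and $n-k-\delta_k\in I$. For good $k$, the first condition implies the other two. So for the remaining $n$, the count $Z^\pm(n)$ is the number of good $k$ with $n-k^*\in J^\pm$. For these $n$, (18) gives
$$Z^+(n)=0\ \Longrightarrow\ r_f(n)=\dots=r_f(n-m+1)=0\ \Longrightarrow\ Z^-(n)=0.$$
By (17), both densities lie between $\frac12e^{-m-d}$ and $2e^{-m+d}$. ∎

## 6. A remark on $k+\varphi(k)$

Our method does not apply to $\varphi$, whose values are too large. However, the constant $0.93$ proved in [6] can be lowered by evaluating a bound from that paper.

Let $Y$ have the limiting distribution of $\varphi(k)/k$. Theorem 1.4 of [6] states that
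$$\limsup_{x\to\infty}\frac{N_\varphi^+(x)}x\le\frac12+\int_0^1\frac{\mathbb P(Y\le t)}{(1+t)^2}\,dt.$$
The right side equals $1-\mathbb E\frac Y{1+Y}$. By Cauchy–Schwarz it is at most $1-(\mathbb EY)^2/(\mathbb EY+\mathbb EY^2)$. Here $\mathbb EY=6/\pi^2$, and
$$\mathbb EY^2=\prod_p(1-2p^{-2}+p^{-3})<0.443,$$
as the primes $p\le13$ already show. Hence $N_\varphi^+(x)\le0.65x$ for large $x$. This confirms the bound $0.67x$ predicted numerically in [6].
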